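\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{costhm}{Cosine Theorem}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sph}{\widehat{\mathbb C}}

\title{Nearly Platonic maps with three exceptions:\\
The complete list of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearly Platonic map has the vertex and face degrees of a Platonic solid, apart from a few exceptional cells. Maps with at most two exceptions are understood, as is the case of three exceptional faces of equal degree. We settle the existence problem for three arbitrary exceptions. The answer is a short list of congruences and inequalities. When the exceptions are faces, the same list answers the question for simple graphs, because loops and multiple edges occur only if some face has fewer than three sides. If no exceptional degree is a multiple of the regular one, the map is unique. The proofs use a spherical cone metric, whose holonomy we compute from the residue theorem or from the hypergeometric equation.
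\end{abstract}

\section{Introduction}

The dodecahedron is the only cubic plane graph all of whose faces are pentagons. If three faces are allowed to be something else, many further examples appear. The associahedron has three quadrilaterals, and the fullerene with $26$ vertices has three hexagons. The exceptional faces need not agree: the dual of an icosahedron with one edge contracted has two quadrilaterals and one hexagon. Euler's formula permits any three degrees $d_1,d_2,d_3\ge3$, with $d_1+d_2+d_3-6$ pentagons. Yet there is no example with degrees $6,6,7$, and none with degrees $3,4,7$.

The same question can be asked for each of the five \emph{Platonic types}
\[
(k,l)=(3,3),\ (3,4),\ (4,3),\ (3,5),\ (5,3).
\]
In a map of type $(k,l)$, a vertex is \emph{exceptional} if its degree is not $k$, and a face is exceptional if its degree is not $l$. We allow loops and multiple edges for the moment.

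\begin{thm}\label{thm:faces}
Let $(k,l)$ be a Platonic type, and let $d_1,d_2,d_3$ be positive integers different from $l$. There is a map of type $(k,l)$ on the sphere whose exceptional cells are three faces of these degrees if and only if, after renumbering, one of the following holds.
\begin{enumerate}[(a)]
\item No $d_i$ is divisible by $l$, the sum $d_1+d_2+d_3$ is even, and
\[
\begin{array}{ll}
d_1\equiv d_2\equiv d_3 \pmod 3 &\text{for type }(3,3),\\
d_1\equiv d_2\equiv d_3\equiv2 \pmod 4 &\text{for type }(3,4),\\
d_1\equiv \pm d_2\equiv \pm d_3 \pmod 5 &\text{for type }(3,5).
\end{array}
\]
There is no further condition for types $(4,3)$ and $(5,3)$.
\item Only $d_1$ is divisible by $l$, and either $d_1-d_2-d_3$ or $d_1-|d_2-d_3|$ is a positive odd multiple of $l$. The second alternative is excluded for type $(3,3)$.
\item All $d_i$ are divisible by $l$, their sum is an odd multiple of $l$, and each is smaller than the sum of the other two.
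\end{enumerate}
\end{thm}

The \emph{nearly Platonic graphs} of Keith, Froncek \& Kreher~\cite{KFK} are required to be simple. This turns out to cost nothing beyond the obvious:

\begin{thm}\label{thm:simple}
A map as in Theorem~\ref{thm:faces} has no loops or multiple edges if and only if $d_1,d_2,d_3\ge3$.
\end{thm}

Thus the two theorems together determine the degrees of all nearly Platonic graphs with three exceptional faces.

Some of the exceptions may also be vertices. By duality, the only new case is that of two faces and one vertex. We define the \emph{ratio} of a cell of degree $d$ to be $\theta=d/l$ for a face and $\theta=d/k$ for a vertex.

\begin{thm}\label{thm:mixed}
Let $(k,l)$ be a Platonic type, let $d_1,d_2\ne l$ and $d_3\ne k$ be positive integers, and put $\theta_1=d_1/l$, $\theta_2=d_2/l$, $\theta_3=d_3/k$. There is a map of type $(k,l)$ on the sphere whose exceptional cells are two faces of degrees $d_1,d_2$ and a vertex of degree $d_3$ if and only if, after possibly exchanging the two faces, one of the following holds.
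\begin{enumerate}[(a)]
\item No $\theta_i$ is an integer and, with $d=d_1+d_2+d_3$,
\[
\begin{array}{ll}
d\text{ is even and }d_1\equiv d_2\equiv-d_3\pmod3&\text{for type }(3,3),\\
d_1,d_2\text{ are odd, and }d\text{ is even exactly if }d_1\equiv\pm d_2\pmod8&\text{for type }(3,4),\\
d_3\equiv2\pmod4&\text{for type }(4,3),\\
d\text{ is even exactly if }d_1\equiv\pm d_2\pmod5&\text{for type }(3,5),\\
d\text{ is even}&\text{for type }(5,3).
\end{array}
\]
\item Only $\theta_3$ is an integer, and either $\theta_3-\theta_1-\theta_2$ or $\theta_3-|\theta_1-\theta_2|$ is a positive odd integer. The second alternative is excluded for type $(3,3)$.
\item[(b$'$)] Only $\theta_1$ is an integer, the type is $(3,3)$, and $\theta_1-|\theta_2-\theta_3|$ is a positive odd integer.
\item All $\theta_i$ are integers, their sum is odd, and each is smaller than the sum of the other two.
\end{enumerate}
\end{thm}

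\begin{thm}\label{thm:unique}
In case (a) of Theorems~\ref{thm:faces} and~\ref{thm:mixed}, the map is unique up to a homeomorphism of the sphere, which may reverse orientation.
\end{thm}

To prove these results we build each map out of spherical triangles cut from the Platonic solid (Section~\ref{sec:metrics}). The resulting metric is singular only at the three exceptional cells. If one ratio is an integer, its holonomy consists of rotations about one axis, and the residue theorem decides the question (Section~\ref{sec:integer}). Otherwise the ratios determine the angle between the axes of the first two exceptional cells, through the quantity
\begin{equation}\label{eq:Delta}
\Delta:=\frac{\cos\pi\theta_3+\cos\pi\theta_1\cos\pi\theta_2}{\sin\pi\theta_1\sin\pi\theta_2}.
\end{equation}
The Cosine Theorem of Section~\ref{sec:holonomy} says that this angle must occur between two face axes of the solid, and gives a converse. We apply it there and prove it in Section~\ref{sec:cosine}. Loops and multiple edges are treated in Section~\ref{sec:simple}.

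We do not determine which of our graphs are $3$-connected, and we say nothing about four or more exceptions, where the metric is no longer rigid.

\section{Maps on the sphere and earlier results}\label{sec:maps}

A \emph{map} is a finite connected graph, with at least one edge, embedded in the sphere. Its \emph{cells} are its vertices and its faces; these are the two \emph{kinds} of cell. A loop counts twice in the degree of its vertex, and a bridge counts twice in the degree of its face.

If a map of type $(k,l)$ has $E$ edges, the ratios of its vertices sum to $2E/k$ and those of its faces to $2E/l$. For three exceptional cells, Euler's formula therefore reads
\begin{equation}\label{eq:euler}
\Bigl(\frac2k+\frac2l-1\Bigr)E=\theta_1+\theta_2+\theta_3-1 .
\end{equation}
So the exceptional degrees fix the size of the map. There is no free number of regular faces that could be used to repair a construction.

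Maps with one or two exceptions were studied by Crowe~\cite{Cro}, Malkevitch~\cite{Mal}, and Hor\v n\'ak \& Jucovi\v c~\cite{HJ}, among others. Keith, Froncek \& Kreher~\cite{KFK} took up the problem for simple regular graphs. Such a graph cannot have exactly one exceptional face~\cite{KFK,FKMQ1}. If it has two, their degrees are equal, as conjectured in~\cite{KFK} and proved by Froncek, Khorsandi, Musawi \& Qiu~\cite{FKMQ2}. Pakovich~\cite{Pak} recently gave a unified treatment of maps with at most two exceptional cells by means of Belyi functions. For three exceptional faces \emph{of equal degree}, the possible degrees were listed by Deza, Dutour Sikiri\'c \& Shtogrin~\cite{DDS}; see also the introduction of~\cite{FKMQ2}. We know of no earlier classification for unequal degrees.

Our analytic tools are classical. Schwarz~\cite{Sch} found the hypergeometric equations with finite monodromy, and Klein~\cite{Kle} related them to rational maps. The spherical metrics with three cone points were classified by Umehara \& Yamada~\cite{UY} and Eremenko~\cite{Ere}, and the numerical conditions in Lemma~\ref{lem:integer} below appear in~\cite{Ere}. Cone metrics and their holonomy were used to exclude degree sequences on the torus by Izmestiev, Kusner, Rote, Springborn \& Sullivan~\cite{IKRSS}, and for Platonic types by Izmestiev~\cite{Izm}. What has to be added here is to decide when the cone points develop to cells of the correct kind, and when the resulting graph is simple.

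\section{Spherical cone metrics}\label{sec:metrics}

Identify the unit sphere with $\Sph$ by stereographic projection. Let $\Pi$ be its regular tiling by $l$-gons meeting $k$ at a vertex, and let $G$ be the rotation group of $\Pi$. A \emph{centre} of $\Pi$ is a vertex or the centre of a face. Antipodal centres are of the same kind, except for the tetrahedron, where they are of different kinds.

The barycentric subdivision of $\Pi$ consists of triangles with angles $\pi/2$, $\pi/k$, $\pi/l$. Given a map of type $(k,l)$, make every triangle of its barycentric subdivision a copy of this one. We obtain a metric of curvature~$1$ in which a cell of ratio $\theta$ has total angle $2\pi\theta$. This metric induces a conformal structure, so we may regard the surface as $\Sph$, with cone points $p_1,p_2,p_3$ at the exceptional cells. Laying the triangles out on $\Pi$, one after another, gives a function of the following sort.

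\begin{dfn}
A \emph{developing map} with ratios $\theta_1,\theta_2,\theta_3$ is a multivalued, locally univalent meromorphic function $f$ on $\Sph\smallsetminus\{p_1,p_2,p_3\}$ such that
\begin{enumerate}[(i)]
\item any two branches differ by an element of $G$;
\item near $p_i$, each branch is $g(u^{\theta_i})$ for some local coordinate $u$ centred at $p_i$ and some M\"obius map $g$.
\end{enumerate}
We write $f(p_i)=g(0)$. The developing map is \emph{admissible} if each $f(p_i)$ is a centre of the kind prescribed for the $i$th cell.
\end{dfn}

The elements of $G$ that arise in (i) form the \emph{holonomy group}. It is generated by the holonomies of loops around the $p_i$, whose product is the identity. The $i$th of these is the rotation by $2\pi\theta_i$ about $f(p_i)$. It is trivial exactly if $\theta_i$ is an integer. In particular, if two ratios are integers then so is the third.

\begin{lem}\label{lem:dictionary}
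A map with three exceptional cells of given kinds and ratios exists if and only if there is an admissible developing map $f$ with these ratios. The map is then the preimage of $\Pi$ under $f$.
\end{lem}

\begin{proof}
We have just described one direction. For the other, let $\beta:\Sph\to\Sph/G\cong\Sph$ be the quotient map, sending vertices to $0$, edge midpoints to $1$, and face centres to $\infty$. It has local degrees $k$, $2$, $l$ at these points and is unramified elsewhere.

By (i), the function $\beta\circ f$ is single-valued. By (ii) and admissibility, it extends over $p_i$, with a zero or a pole whose order is the prescribed degree of the $i$th cell. It is thus a rational function branched only over $0,1,\infty$. All its other zeros have order $k$, all its other poles have order $l$, and it takes the value $1$ only with multiplicity~$2$. The preimage of $[0,1]$ is the required map.
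\end{proof}

We will use the following observation three times.

\begin{lem}\label{lem:residue}
Let $f$ develop a spherical cone metric on the sphere, with any number of cone points, and suppose that its holonomy fixes $0$ and $\infty$. Then $df/f$ is a meromorphic differential with only simple poles. A point of ratio $\theta$ (where $\theta=1$ at smooth points) is
\begin{itemize}
\item a pole with residue $\theta$ if $f=0$ there,
\item a pole with residue $-\theta$ if $f=\infty$ there,
\item a zero of order $\theta-1$ otherwise.
\end{itemize}
The last case requires $\theta$ to be an integer. The poles outnumber the zeros, counted with multiplicity, by exactly two.
\end{lem}

\begin{proof}
Branches of $f$ differ by constant factors, so $df/f$ is single-valued. If $\theta$ is not an integer, the local holonomy is a nontrivial rotation fixing the value of $f$, which must then be $0$ or $\infty$. The orders and residues are read off from the local form of $f$. A meromorphic differential on the sphere has degree $-2$.
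\end{proof}

\section{Integer ratios}\label{sec:integer}

We start with an explicit supply of developing maps. They come from the Pad\'e approximants to $z^\alpha$ at $z=1$.

\begin{lem}\label{lem:pade}
Let $a,b\ge0$ be integers and let $\alpha>0$. Suppose that the numbers $\alpha,\alpha+1,\dots,\alpha+a$ and $0,1,\dots,b$ are all distinct. Then there are polynomials $P,Q$ of degrees exactly $a,b$, nonzero at $0$ and at $1$, such that
\[
f(z)=z^\alpha P(z)/Q(z)
\]
is locally univalent on $\C\smallsetminus\{0,1\}$ and has local degree $a+b+1$ at $z=1$.
\end{lem}

\begin{proof}
Put $N=a+b+1$. We ask that the principal branch of $R=z^\alpha P-Q$ vanish to order at least $N$ at $1$, that is, that $(z\,d/dz)^jR(1)=0$ for $0\le j<N$. This is an $N\times(N+1)$ Vandermonde system for the coefficients of $P$ and $Q$. All its maximal minors are nonzero, so it has a solution in which every coefficient is nonzero.

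The Wronskian is
\[
R'Q-RQ'=z^{\alpha-1}V(z),\qquad V=\alpha PQ+z(P'Q-PQ').
\]
The polynomial $V$ has degree at most $a+b$, is nonzero at $0$, and vanishes to order at least $a+b$ at~$1$. Hence $V=c(z-1)^{a+b}$ with $c\ne0$. If $Q(1)$ were zero, the Wronskian would vanish to order at least $N$ at $1$. So $P(1)=Q(1)\neq0$, and $f'=z^{\alpha-1}V/Q^2$ shows that the local degree at $1$ is $N$. At every point other than $0$ and $1$ the Wronskian of $z^\alpha P$ and $Q$ is nonzero, so their quotient is locally univalent.
\end{proof}

\begin{lem}\label{lem:integer}
Consider three exceptional cells of any kinds, with $\theta_1$ an integer.
\begin{enumerate}[(1)]
\item If $\theta_2,\theta_3$ are not integers, a map exists if and only if one of the following holds:
\begin{itemize}
\item $\theta_1-\theta_2-\theta_3$ is a positive odd integer, and cells $2$ and $3$ are of the same kind;
\item $\theta_1-|\theta_2-\theta_3|$ is a positive odd integer, and the kinds of cells $2$ and $3$ are those of two antipodal centres of $\Pi$.
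\end{itemize}
\item If $\theta_2,\theta_3$ are integers, a map exists if and only if the sum of the ratios is odd and each is smaller than the sum of the other two.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be an admissible developing map. Its holonomy is generated by one rotation. Turn $\Pi$ so that $f(p_2)=0$; then $f(p_3)$ is $0$ or $\infty$. By Lemma~\ref{lem:residue}, both $p_2$ and $p_3$ are poles of $df/f$. If $p_1$ were a pole too, there would be at least three poles and no zeros, which is impossible. So $p_1$ is the only zero, of order $\theta_1-1$.

Let $a$ and $b$ be the numbers of smooth points at which $f=0$ and $f=\infty$. Counting poles and summing residues gives
\begin{equation}\label{eq:ab}
a+b=\theta_1-1,\qquad a-b=-(\theta_2\pm\theta_3),
\end{equation}
with the plus sign if $f(p_3)=0$ and the minus sign if $f(p_3)=\infty$. Thus
\[
\theta_1-|\theta_2\pm\theta_3|=1+2\min(a,b)
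\]
is a positive odd integer, and the kinds are as claimed.

Conversely, under either condition the corresponding equations~\eqref{eq:ab} have a solution in nonnegative integers. Apply Lemma~\ref{lem:pade} with $\alpha=\theta_2$, and put $(p_1,p_2,p_3)=(1,0,\infty)$. Near $\infty$ the function $f$ grows like $z^{\alpha+a-b}=z^{\mp\theta_3}$, so the three ratios are correct.

Place $\Pi$ with a centre of the second cell's kind at $0$. The holonomy is generated by the rotation by $2\pi\theta_2$ about this centre, which lies in $G$. By hypothesis, $f(p_3)\in\{0,\infty\}$ is a centre of the correct kind. Finally, multiply $f$ by a constant so that $f(1)$ becomes a centre of the first cell's kind; there is such a centre other than $0$ and $\infty$. Then $f$ is admissible.

(2) The holonomy is trivial, so a developing map is a rational function, of some degree $D$. The Riemann--Hurwitz formula gives $\theta_1+\theta_2+\theta_3=2D+1$. Together with $\theta_i\le D$, this is the stated condition.

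Conversely, that condition makes
\[
a=\tfrac12(\theta_1-\theta_2+\theta_3-1),\qquad b=\tfrac12(\theta_1+\theta_2-\theta_3-1)
\]
nonnegative integers with $b<\theta_2$. Lemma~\ref{lem:pade} with $\alpha=\theta_2$ gives a rational function with local degrees $\theta_1,\theta_2,\theta_3$ at $1,0,\infty$ and no other critical points. Its values at these three points are distinct. A M\"obius map sends them to three centres of the required kinds.
\end{proof}

This proves all parts of Theorems~\ref{thm:faces} and~\ref{thm:mixed} other than (a).

\section{Holonomy and the proofs of Theorems~\ref{thm:faces} and~\ref{thm:mixed}}\label{sec:holonomy}

From now until the end of Section~\ref{sec:cosine}, no ratio is an integer, and the first two exceptional cells are faces. Let $\mathcal D$ be the set of numbers $|\langle x,y\rangle|$, where $x$ and $y$ are face centres of $\Pi$ on different axes, regarded as unit vectors. Explicitly:
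\[
\begin{array}{c|ccccc}
(k,l)&(3,3)&(3,4)&(4,3)&(3,5)&(5,3)\\\hline
\mathcal D&\{1/3\}&\{0\}&\{1/3\}&\{1/\sqrt5\}&\{1/3,\ \sqrt5/3\}
\end{array}
\]

\begin{costhm}
If there is an admissible developing map, then $|\Delta|\in\mathcal D$, with $\Delta$ as in~\eqref{eq:Delta}. Conversely, if $|\Delta|\in\mathcal D$, there is a developing map whose holonomies around $p_1$ and $p_2$ are rotations about two different face axes.
\end{costhm}

We postpone the proof and first deduce the remaining parts of the classification.

\begin{proof}[Proof of part (a) of Theorems~\ref{thm:faces} and~\ref{thm:mixed}]
We solve the condition $|\Delta|\in\mathcal D$, and then check admissibility. Write $c_i=\cos\pi\theta_i$, $s_i=\sin\pi\theta_i$ and $d=d_1+d_2+d_3$. Put
\[
A=\cos\frac\pi5=\frac{\sqrt5+1}4,\qquad B=\cos\frac{2\pi}5=\frac{\sqrt5-1}4 .
\]

\emph{Signs.} For $3\nmid m$ we have $\cos(\pi m/3)=\pm\frac12$, with the plus sign for odd $m$. For $m\equiv\pm1\pmod5$ we have $\cos(\pi m/5)=\pm A$, again with the plus sign for odd $m$. For $m\equiv\pm2\pmod5$ it equals $\pm B$, with the plus sign for \emph{even} $m$. So if the denominators of all three ratios are $3$ or $5$, and $\nu$ of the numbers $|c_i|$ equal $B$, then
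\begin{equation}\label{eq:sign}
c_1c_2c_3<0\quad\Longleftrightarrow\quad d\equiv \nu\pmod2 .
\end{equation}
When $c_1c_2\ne0$, let $\sigma=c_3\operatorname{sign}(c_1c_2)$. Then $|\Delta|=\bigl|\,|c_1c_2|+\sigma\bigr|\big/|s_1s_2|$.

\emph{The types with $l=3$.} Here $|\Delta|=|1+4\sigma|/3$. It equals $1/3$ for $\sigma\in\{0,-\frac12\}$, and it equals $\sqrt5/3$ for $\sigma\in\{B,-A\}$.
\begin{itemize}
\item If $\theta_3$ has denominator $3$, the condition is $\sigma=-\frac12$. By~\eqref{eq:sign}, this says that $d$ is even.
\item If the third cell is a vertex of type $(4,3)$, then $c_3\in\{0,\pm\sqrt2/2\}$. The condition is $c_3=0$, that is, $d_3\equiv2\pmod4$.
\item If it is a vertex of type $(5,3)$, the condition is $\sigma\in\{B,-A\}$. By~\eqref{eq:sign}, this again says that $d$ is even.
\end{itemize}

\emph{Type $(3,4)$.} The condition is $c_3=-c_1c_2$, where $c_1c_2\in\{0,\pm\frac12\}$.
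\begin{itemize}
\item If the third cell is a face, then $c_3\in\{0,\pm\sqrt2/2\}$, which forces $c_3=0$. Any of the three faces may be numbered last, so a map can exist only if all $c_i$ vanish, that is, if all $d_i\equiv2\pmod 4$. In that case the condition holds.
\item If it is a vertex, then $c_3=\pm\frac12$, so $d_1$ and $d_2$ are odd. Now $c_1c_2>0$ exactly if $d_1\equiv\pm d_2\pmod8$, while $c_3<0$ exactly if $d_3$, or equivalently $d$, is even.
\end{itemize}

\emph{Type $(3,5)$.} The solutions of $|\Delta|=1/\sqrt5$ are as follows.
\[
\begin{array}{c|ccc}
\{|c_1|,|c_2|\}&\{A,A\}&\{B,B\}&\{A,B\}\\\hline
\sigma&-A,\ -\frac12&B,\ -\frac12&0,\ -\frac12
\end{array}
\]
\begin{itemize}
\item If the third cell is a face, then either all $|c_i|=A$ and $\sigma<0$, or all $|c_i|=B$ and $\sigma>0$. By~\eqref{eq:sign}, this says that $d_1\equiv\pm d_2\equiv\pm d_3\pmod5$ and $d$ is even.
\item If it is a vertex, the condition is $\sigma=-\frac12$, or $d\equiv\nu\pmod2$. Here $\nu$ is even exactly if $d_1\equiv\pm d_2\pmod5$.
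\end{itemize}

We have now obtained every condition in the two theorems, except the congruences modulo $3$ for the tetrahedron.

\emph{Admissibility.} Let $f$ be the developing map given by the Cosine Theorem, and suppose first that $\Pi$ is not the tetrahedron. Both ends of an axis are then of the same kind, so $f(p_1)$ and $f(p_2)$ are face centres. The point $f(p_3)$ is fixed by a rotation in $G$ through the angle $2\pi\theta_3$. If this rotation has order $3$, $4$ or $5$, its order determines the kind of its axis, and that is the prescribed kind. It has order $2$ in just two cases:
\begin{itemize}
\item For three faces of type $(3,4)$, it is the product of half-turns about two face axes of the cube. So its axis is the third face axis.
\item For a vertex of type $(4,3)$, it is a product of two rotations of order $3$. So it lies in the subgroup $A_4<G$, whose half-turns are about vertices of the octahedron.
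\end{itemize}
Thus $f$ is admissible.

For the tetrahedron, let $\chi:G\to\Z/3$ be the homomorphism taking the value $1$ on the rotations by $2\pi/3$ about face centres. It takes the value $-1$ on the rotations by $2\pi/3$ about vertices. For any developing map, let $\varepsilon_i=1$ if $f(p_i)$ is a face centre, and $\varepsilon_i=-1$ if it is a vertex. The three holonomies have trivial product, so $\sum\varepsilon_id_i\equiv0\pmod3$. Since no term vanishes, this means
\[
\varepsilon_1d_1\equiv\varepsilon_2d_2\equiv\varepsilon_3d_3\pmod3 .
\]
For an admissible $f$, these are the stated congruences. Conversely, if the stated congruences hold, the signs $\varepsilon_i$ are either all correct or all wrong. In the second case we replace $\Pi$ by the dual tetrahedron, which has the same group.
\end{proof}

\section{Proof of the Cosine Theorem and of uniqueness}\label{sec:cosine}

Put the cone points $p_1,p_2,p_3$ at $0,1,\infty$, and consider the hypergeometric equation in the normal form
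\begin{equation}\label{eq:hyper}
y''+Iy=0,\qquad
I=\frac{1-\theta_1^2}{4z^2}+\frac{1-\theta_2^2}{4(z-1)^2}+\frac{\theta_1^2+\theta_2^2-\theta_3^2-1}{4z(z-1)} .
\end{equation}
The Schwarzian derivative of a developing map is single-valued and holomorphic away from the $p_i$. As a quadratic differential, it has at most a double pole at $p_i$, with leading coefficient $(1-\theta_i^2)/2$. These data determine it, so it equals $2I$. Hence every developing map is a quotient of two independent solutions of~\eqref{eq:hyper}. Conversely, every such quotient is locally univalent. It also satisfies condition (ii) of the definition, by the Frobenius expansions, because no $\theta_i$ is an integer.

The monodromy matrices $M_1,M_2,M_3$ of~\eqref{eq:hyper} lie in $SL_2(\C)$, and can be chosen with product~$1$. The exponents at $0$ and $1$ are $(1\pm\theta_i)/2$, and those at $\infty$ are $(-1\pm\theta_3)/2$. Therefore
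\[
\operatorname{tr}M_i=-2c_i .
\]

\begin{proof}[Proof of the Cosine Theorem]
Let $f$ be admissible. In the corresponding basis of solutions, the $M_i$ act on $\Sph$ as rotations, so they lie in $SU_2$. As unit quaternions they are $M_i=-c_i+s_iv_i$, where $v_i=\pm f(p_i)$ is a unit vector. Comparing real parts in $M_1M_2=M_3^{-1}$ gives
\[
c_1c_2-s_1s_2\langle v_1,v_2\rangle=-c_3,\qquad\text{that is,}\qquad \langle v_1,v_2\rangle=\Delta .
\]
Suppose that $v_1=\pm v_2$. Then the holonomy has a single axis, and Lemma~\ref{lem:residue} applies. It gives a differential with at least three poles and no zeros, a contradiction. Hence $|\Delta|\in\mathcal D$.

Conversely, if $|\Delta|\in\mathcal D$, choose unit vectors $v_1,v_2$ on different face axes with $\langle v_1,v_2\rangle=\Delta$. For $i=1,2$, let $N_i=-c_i+s_iv_i$. This quaternion acts as a rotation by $\pm2\pi d_i/l$ about a face axis, so it represents an element of $G$. The matrices $N_1$, $N_2$, $N_1N_2$ have the same traces as $M_1$, $M_2$, $M_1M_2$. Moreover, $N_1$ and $N_2$ have no common eigenvector, since their axes differ.

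An irreducible pair in $SL_2(\C)$ is determined up to conjugacy by these three traces (see~\cite{Gol}). So $M_1=N_1$ and $M_2=N_2$ in a suitable basis of solutions. The quotient of that basis is the required developing map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Two admissible developing maps have the same Schwarzian, so they differ by a M\"obius map. An irreducible subgroup of $SU_2$ preserves only one Hermitian form up to scale, so this M\"obius map is a rotation. The cone metric is therefore unique. Since~\eqref{eq:hyper} has real coefficients, the same argument shows that $z\mapsto\bar z$ is an isometry of this metric.

Fix a branch of one admissible $f$ along the interval $(0,1)$. This interval is fixed pointwise by an isometry, so it is a geodesic. It develops into the great circle $\Gamma$ through $x_1=f(p_1)$ and $x_2=f(p_2)$. The isometry $z\mapsto\bar z$ develops to the reflection in $\Gamma$.

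By Lemma~\ref{lem:dictionary}, every map with the given degrees is the preimage under $f$ of a congruent copy of $\Pi$ having $x_1$ and $x_2$ as face centres. The full symmetry group of a Platonic solid is transitive on ordered pairs of face centres at a given distance. So there are at most two such copies, and they are exchanged by the reflection in $\Gamma$. Their preimages are exchanged by $z\mapsto\bar z$.
\end{proof}

\section{Loops and multiple edges}\label{sec:simple}

A face of degree $1$ or $2$ is bounded by loops or by a double edge. For the other direction of Theorem~\ref{thm:simple}, we show that a short cycle cuts off a disk that can be completed to a sphere with only two cone points.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $\gamma$ be a cycle of length $1$ or $2$. One of the two disks that it bounds, say $D$, contains at most one exceptional face. Develop $\gamma$ to a walk in $\Pi$. This walk runs from a vertex $x$ to $Rx$, where $R$ is the holonomy around $D$.

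No vertex of the walk is fixed by $R$. Otherwise, starting at that vertex, we would get a closed walk of length at most $2$ in the simple graph $\Pi$. Such a walk must traverse one edge and return along it. But at each vertex of $\gamma$ the two edges of $\gamma$ make an angle strictly between $0$ and $2\pi$.

In particular $R\ne1$. So $D$ contains an exceptional face $p$ whose ratio $\theta$ is not an integer, and $R$ is a rotation about a face centre, which we put at $0$. The walk avoids both $0$ and $\infty$. Let $\varphi$ be its total change of longitude about this axis. It is congruent to $\pm2\pi\theta$ modulo $2\pi$, and so is a nonzero multiple of $2\pi/l$.

The meridians lying in mirror planes of $\Pi$ are spaced $\pi/l$ apart. An edge of $\Pi$ can cross a mirror only at its midpoint, so it changes the longitude by at most $2\pi/l$. Hence
\[
|\varphi|=2\pi j/l\quad\text{with }j\in\{1,2\}.
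\]

Take the universal cover of $\Sph\smallsetminus\{0,\infty\}$, divide by the shift of longitude through $\varphi$, and add the two poles. The result is a sphere $F$ with two cone points of ratio $j/l$, and it inherits a graph from $\Pi$. A neighbourhood of $\gamma$ maps to $F$ by a local isometry. The image $\bar\gamma$ of $\gamma$ is a closed walk that does not backtrack and winds once around the axis.

We claim that $\bar\gamma$ is a simple closed curve. The only alternative is that it has length $2$ and consists of two loops at one vertex. A loop is embedded, so its winding number is $0$ or $\pm1$. It cannot be $0$, since $\Pi$ has no loops. The two winding numbers would then have an even sum, a contradiction.

So $\bar\gamma$ cuts $F$ into two disks, with one cone point in each. Glue $D$ to the disk lying on the side of $\bar\gamma$ opposite to $D$. This gives a spherical metric on the sphere with exactly two cone points, of ratios $\theta$ and $j/l$, whose holonomy is generated by $R$. By Lemma~\ref{lem:residue}, $df/f$ has no zeros, so these two points are its only poles. Their residues cancel, so $\theta=j/l$. The face $p$ thus has degree $j\le2$.
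\end{proof}

\section{Examples}\label{sec:examples}

Setting the three degrees equal in Theorem~\ref{thm:faces} gives the case considered in~\cite{DDS}. A nearly Platonic graph with three exceptional faces of degree $m\ge3$, $m\ne l$, exists exactly if
\[
m\equiv\pm2\ \text{ or }\ m\equiv l\pmod{2l},\qquad\text{or}\qquad l=5\ \text{ and }\ m\equiv\pm4\pmod{10}.
\]
In contrast to the case of two exceptional faces, nothing forces the degrees to agree.

\begin{cor}
For each Platonic type there are infinitely many simple nearly Platonic graphs with three exceptional faces of pairwise different degrees.
\end{cor}

\begin{proof}
The triples $(5,8,11)$ for $l=3$, $(6,10,14)$ for $l=4$, and $(3,7,8)$ for $l=5$ satisfy Theorem~\ref{thm:faces}(a). They continue to do so if any multiple of $2l$ is added to the largest entry. The graphs are simple by Theorem~\ref{thm:simple}.
\end{proof}

For instance, there is exactly one $4$-regular plane graph whose faces are a quadrilateral, a pentagon, a heptagon, and otherwise triangles. It is simple, and by~\eqref{eq:euler} it has $13$ vertices.

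The negative cases give branch data that satisfy the Riemann--Hurwitz formula but come from no rational function. The triple $(6,6,7)$ of the introduction has odd sum. So no rational function of degree $84$ has the ramification $[2^{42}]$, $[3^{28}]$, $[5^{13},6,6,7]$.

\end{document}
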